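# A one-line proof of Hayes's parallel-introduction law, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

## Abstract

The main theorem of Hayes's *Generalised rely-guarantee concurrency* (arXiv:1603.01776) is a parallel-introduction law for arbitrary rely and guarantee processes. We prove it, together with its two extensions, in one line from the same axioms. The proof uses one instance of the exchange axiom, no property of the rely quotient, and no infinite distributive law.

The proof also shows that those axioms have only the one-element model. This is unavoidable, because the law at full strength itself implies that collapse. We therefore give a second short proof, which is valid in the non-trivial algebra of later work, and we determine exactly when the law holds there.

## 1. The theorem and its known proofs

### Axioms

Commands form a complete lattice under refinement $\sqsubseteq$, with least element $\bot$ (abort) and greatest element $\top$ (magic). We need only the following axioms of [1] for parallel composition $\parallel$ and weak conjunction $\Cap$.

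- **(A1)** $\parallel$ is associative and commutative, with unit $\mathsf{skip}$.
- **(A2)** $\Cap$ is associative, commutative and idempotent, with unit $\mathsf{chaos}$.
- **(A3)** Both operations distribute over non-empty infima.
- **(X)** Exchange: $(a\parallel b)\Cap(a'\parallel b')\sqsubseteq(a\Cap a')\parallel(b\Cap b')$.
- **(T)** $\top\parallel a=\top$.
- **(B)** $\bot\Cap a=\bot$.

In [1], (T) is the empty case of the axiom that $\parallel$ distributes over all infima. Likewise, (B) is the empty case of the axiom that $\Cap$ distributes over all suprema. Both are displayed explicitly in §2.3 of that paper. We do not use its axioms for sequential composition, one of which contains an evident misprint.

Both operations are monotone. If $a\sqsubseteq b$ and $\circ$ is either operation, then the binary case of (A3) gives

$$a\circ u=(a\sqcap b)\circ u=(a\circ u)\sqcap(b\circ u)\sqsubseteq b\circ u.$$

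The *rely quotient* is defined by

$$c/\!/k=\inf\{z : c\sqsubseteq z\parallel k\}.$$

### Statement

The main theorem of [1], Law *parallel-introduce*, says that for all commands $c,d,i,j$,

$$c\Cap d\ \sqsubseteq\ \bigl(j\Cap(c/\!/i)\bigr)\parallel\bigl(i\Cap(d/\!/j)\bigr).\tag{P1}$$

It generalises Jones's rule [2] from relations to processes. Hayes extends it to allow an outer environment $r$. Put

$$x=c/\!/(i\parallel r),\qquad y=d/\!/(j\parallel r),\qquad P=(j\Cap x)\parallel(i\Cap y).$$

His Laws *parallel-introduce-with-rely* and *parallel-introduce-with-rely-guarantee* are

$$(c\Cap d)/\!/r\ \sqsubseteq\ P,\tag{P2}$$

$$(j\parallel i)\Cap\bigl((c\Cap d)/\!/r\bigr)\ \sqsubseteq\ P.\tag{P3}$$

### Previous proofs

The simplest proof I know of (P1) is Hayes's own. He uses distribution of $\parallel$ over arbitrary infima to prove $c\sqsubseteq(c/\!/i)\parallel i$. He applies this twice, and then applies monotonicity and (X). For (P2) and (P3) he needs three further laws:

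- the Galois connection between $/\!/$ and $\parallel$;
- a law for nested quotients;
- distribution of quotients over $\Cap$.

The Isabelle development of Fell, Hayes and Velykis [3] uses different axioms. It keeps (A1)–(A3), (X) and (B), makes $\bot$ an annihilator of $\parallel$, and weakens (T) to

- **(N)** $\top\parallel\mathsf{chaos}=\top$.

Later presentations [5, 6] also omit (T), explaining that abort must annihilate parallel composition. The parallel-introduction laws of [4, 5] concern relational rely commands rather than quotients by arbitrary processes, so they are different statements from (P1).

### What is new

1. **Theorem 1** proves (P1)–(P3), exactly as stated in [1], in one line and without any lemma about quotients.
2. **Proposition 2** shows that (P1) at full strength forces the algebra to be trivial. The remedy of dropping (T) is due to [3], but I know of no earlier record that the axioms of [1] collapse by themselves.
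3. **Theorem 3** proves all three laws without using the collapse. It removes the three further laws listed above and applies to the algebras of both [1] and [3].
4. **Theorem 4** gives a necessary and sufficient condition for each instance of (P1) in the algebra of [3].

All statements about [1] refer to the arXiv text.

## 2. The one-line proof

**Theorem 1.** *Under the axioms of [1], the laws (P1), (P2) and (P3) hold for all commands.*

*Proof.* Each law has the form $u\sqsubseteq a\parallel b$, and

$$u\ \sqsubseteq\ \top\ =\ (\bot\parallel\top)\Cap(\top\parallel\bot)\ \sqsubseteq\ (\bot\Cap\top)\parallel(\top\Cap\bot)\ =\ \bot\parallel\bot\ \sqsubseteq\ a\parallel b .$$

Up to commutativity, the five steps use, in order: that $\top$ is greatest; (T) and idempotence; (X); (B); and monotonicity of $\parallel$. ∎

The crosswise substitution comes from the Eckmann–Hilton argument [7], where it compares the units of two operations. It is used for that purpose in [5]. Here it compares their annihilators.

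The two proofs compare as follows.

| Ingredient | [1], for (P1) | [1], for (P1)–(P3) | Theorem 1, for (P1)–(P3) |
|---|---|---|---|
| Auxiliary laws about $/\!/$ | 1 | 4 | 0 |
| Definition of $/\!/$ | used | used | not used |
| Infinite distributivity | used | used | not used |
| Instances of (X) | 1 | 3 | 1 |

The new proof does use (B) and $\top\Cap\top=\top$, which Hayes's proof of (P1) does not.

Taking $u=\top$, $a=\bot$ and $b=\mathsf{skip}$ in the displayed line gives $\top=\bot$. So the axioms of [1] have only the one-element model. This collapse is not stronger than the theorem being proved.

**Proposition 2.** *Assume only (A1)–(A3) and (B), and let $/\!/$ be any binary operation. Then (P1) holds for all commands if and only if the lattice has one element.*

*Proof.* Put $c=d=\top$ and $i=j=\bot$ in (P1). By idempotence and (B),

$$\top\sqsubseteq\bot\parallel\bot\sqsubseteq\bot\parallel\mathsf{skip}=\bot.$$

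The converse is immediate. ∎

Thus every proof of (P1) at full strength, including the original, proves the collapse.

It follows that the trace semantics of [1, §2.4] is not a model of the axioms, contrary to what is stated there. In that semantics $\top$ has only empty traces, and $\parallel$ matches traces of equal length, so $\bot\parallel\top=\top$. A weak conjunction aborts when either operand does, so $\bot\Cap\top=\bot$. Since $\bot\parallel\bot$ can abort, the instance of (X) used above fails there.

## 3. A direct proof that does not use the collapse

For applications one needs a proof that is valid in non-trivial models. This section assumes only (A1)–(A3) and (X).

**Theorem 3.** *Suppose that*

$$c\sqsubseteq\top\parallel i\parallel r\qquad\text{and}\qquad d\sqsubseteq\top\parallel j\parallel r.\tag{H}$$

*Then (P2) and (P3) hold, and so does*

$$c\Cap d\sqsubseteq P\parallel r,\tag{P}$$

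*which is (P1) when $r=\mathsf{skip}$.*

*Proof.* By (H), the set $S=\{z:c\sqsubseteq z\parallel i\parallel r\}$ contains $\top$, so it is non-empty. Its infimum is $x$, and (A3) gives

$$x\parallel i\parallel r=\inf_{z\in S}\,(z\parallel i\parallel r)\sqsupseteq c.$$

Symmetrically, $d\sqsubseteq j\parallel y\parallel r$. Conjoin these two refinements and apply (X) twice, using $r\Cap r=r$:

$$c\Cap d\ \sqsubseteq\ (x\parallel i\parallel r)\Cap(j\parallel y\parallel r)\ \sqsubseteq\ \bigl((x\parallel i)\Cap(j\parallel y)\bigr)\parallel r\ \sqsubseteq\ P\parallel r.\tag{1}$$

This is (P). It says that $P$ belongs to the set whose infimum is $(c\Cap d)/\!/r$, which gives (P2). Finally, (P3) follows from (P2) and

$$(j\parallel i)\Cap P\ \sqsubseteq\ (j\Cap j\Cap x)\parallel(i\Cap i\Cap y)=P.\qquad∎$$

Under (T), the hypothesis (H) always holds. So this is a second proof of (P1)–(P3) at full strength, and it does not use (B).

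Under (N), the hypothesis holds whenever $i,j,r$ are *non-aborting*, meaning that they refine $\mathsf{chaos}$. Indeed, $\mathsf{chaos}\sqsubseteq k$ implies $\top=\top\parallel\mathsf{chaos}\sqsubseteq\top\parallel k$.

The saving over [1] comes from keeping $r$ as a parallel component until the end of (1). No quotient is nested or distributed, and the Galois connection is not needed. The first and last steps of the proof are Hayes's.

When $r=\mathsf{skip}$, the chain (1) reduces to Hayes's calculation. I do not claim to shorten that special case in the repaired algebra, where it is essentially a restatement of exchange. To see this, put $c=a\parallel i$ and $d=j\parallel b$. Then $c/\!/i\sqsubseteq a$ and $d/\!/j\sqsubseteq b$, so (P1) gives back

$$(a\parallel i)\Cap(j\parallel b)\sqsubseteq(a\Cap j)\parallel(i\Cap b).$$

## 4. The exact side condition

By Proposition 2, (P1) needs a side condition in every non-trivial algebra satisfying (B). The following one is the weakest possible.

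**Theorem 4.** *Assume (A1)–(A3), (X) and (N). For any $c,d,i,j,r$, the refinement (P) holds if and only if*

$$c\Cap d\sqsubseteq\top\parallel i\parallel r\qquad\text{and}\qquad c\Cap d\sqsubseteq\top\parallel j\parallel r.\tag{E}$$

*In that case (P2) and (P3) also hold. In particular, for fixed $i,j$, the law (P1) holds for all $c,d$ if and only if $\top\parallel i=\top\parallel j=\top$.*

*Proof.* Suppose (E) holds, and write $e=c\Cap d$.

- If the set $S$ defining $x$ is non-empty, then $c\sqsubseteq x\parallel i\parallel r$ as before.
- If $S$ is empty, then $x=\top$, and (E) gives $e\sqsubseteq x\parallel i\parallel r$.

So some $c'\in\{c,e\}$ satisfies $c'\sqsubseteq x\parallel i\parallel r$. Likewise, some $d'\in\{d,e\}$ satisfies $d'\sqsubseteq j\parallel y\parallel r$. In all four cases $c'\Cap d'=e$, by (A2). Hence the first step of (1) still holds, and (P), (P2) and (P3) follow as in Theorem 3.

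For the converse, (N) and (X) give, for every $k$,

$$\top\Cap k=(\top\parallel\mathsf{chaos})\Cap(\mathsf{skip}\parallel k)\sqsubseteq(\top\Cap\mathsf{skip})\parallel(\mathsf{chaos}\Cap k)\sqsubseteq\top\parallel k.$$

Therefore

$$P\sqsubseteq\top\parallel(i\Cap\top)\sqsubseteq\top\parallel\top\parallel i\sqsubseteq\top\parallel i,$$

and symmetrically $P\sqsubseteq\top\parallel j$. Composing with $r$ shows that (P) implies (E).

For the last assertion take $r=\mathsf{skip}$, and take $c=d=\top$ for necessity. ∎

## 5. Non-trivial models

Dropping either (B) or (T) leaves a system with non-trivial models, so Theorems 3 and 4 are not vacuous.

**Without (B).** On the two-element chain, let both operations be $\sqcup$, with unit $\bot$. Then (A1)–(A3), (X) and (T) hold. Theorem 3 gives all three laws without side conditions.

**Without (T).** Take the chain $\bot\sqsubset m\sqsubset 1\sqsubset\top$, with $\mathsf{skip}=\mathsf{chaos}=1$. Let both operations return whichever argument comes first in the list $\bot,\top,m,1$:

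| | $\bot$ | $m$ | $1$ | $\top$ |
|---|---|---|---|---|
| $\bot$ | $\bot$ | $\bot$ | $\bot$ | $\bot$ |
| $m$ | $\bot$ | $m$ | $m$ | $\top$ |
| $1$ | $\bot$ | $m$ | $1$ | $\top$ |
| $\top$ | $\bot$ | $\top$ | $\top$ | $\top$ |

This operation is associative, commutative and idempotent with unit $1$. So (A1) and (A2) hold, and (X) holds with equality. Each row is monotone, which on a finite chain gives (A3). The table shows (B) and (N).

By Theorem 4, (P1) holds here for all $c,d$ exactly when $i\neq\bot$ and $j\neq\bot$. This includes $i=j=m$, although $m$ does not refine $\mathsf{chaos}$. So, under these axioms, the exact condition is strictly weaker than requiring $i$ and $j$ to be non-aborting.
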